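\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}

\begin{document}
\title[Bimodule Projections]{Period Doubling and Bimodule Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Paulsen's theorem that the range of a unital, completely positive, idempotent MASA bimodule map on $B(\cl H)$ can fail to be a C*-subalgebra. The proof uses one explicit diagonal operator and a compactness argument. It applies to every MASA that is not discrete. A related example answers a question of Paulsen.
\end{abstract}
\maketitle

\section{Introduction}

Let $L^{\infty}(\bb T)$ act by multiplication on $L^2(\bb T)$, where the circle $\bb T$ carries normalized Lebesgue measure. We give an elementary construction of a unital, completely positive idempotent on $B(L^2(\bb T))$ that is a bimodule map over this maximal abelian subalgebra (MASA), and whose range contains a certain self-adjoint operator $D$ but does not contain $D^2$.

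By a theorem of Solel \cite{So}, reproved in \cite{KP}, the range of a contractive, idempotent MASA bimodule map on $B(\cl H)$ is closed under the ternary product $XY^*Z$, provided that the map is weak*-continuous. Solel conjectured that the continuity hypothesis could be dropped. Paulsen \cite[Corollary~3.2]{Pa1} disproved this with a unital, completely positive example whose range is not an algebra. His proof first uses Hamana's equivariant injective envelope, for an irrational rotation of $\bb T$, to produce a $\bb Z$-equivariant example on $\ell^{\infty}(\bb Z)$. This is then extended to $B(L^2(\bb T))$ by means of crossed products, a covariant Stinespring theorem and Abel summation of formal Fourier series. We know of no other proof in the literature.

Our argument needs neither the envelope nor the extension. We write down $D$, with $D^2 \ne I$, and check that the unital, completely positive bimodule maps satisfying
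\[
\Psi(D)=D, \qquad \Psi(D^2)=I
\]
form a non-empty compact semigroup. Any idempotent in this semigroup is a counterexample.

The idempotent comes from the lemma of Ellis \cite{El} and Numakura \cite{Nu}, whose few lines of proof we include. Sinclair \cite{Si} applied that lemma to semigroups of maps on $B(\cl H)$ in order to construct injective envelopes; see also Marrakchi \cite{Ma}. It appears in \cite{Pa1} as well, where it is applied to $\beta\bb Z$ to obtain idempotent homomorphisms, but is not used for the counterexample. The idea of destroying multiplicativity by averaging two homomorphisms is taken from the proof of \cite[Theorem~2.15]{Pa1}. Apart from one zero entry, the diagonal of $D$ is the classical period-doubling sequence, for which see \cite{DP}.

Section~2 contains the whole proof, and recovers Paulsen's equivariant example by restriction. In Section~3, which is not needed for the proof, we determine the MASAs for which such maps exist and answer \cite[Problem~3.3]{Pa1}.

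\section{Bimodule and Equivariant Projections}

Given a MASA $\cl M \subseteq B(\cl H)$, write $UCP_{\cl M}$ for the set of unital, completely positive maps $\Psi: B(\cl H) \to B(\cl H)$ such that $\Psi(AXB)=A\Psi(X)B$ for all $A,B \in \cl M$ and $X \in B(\cl H)$. Give it the topology of pointwise convergence in the weak operator topology. It is a closed subset of the product, over $X \in B(\cl H)$, of the compact balls $\{Y: \|Y\| \le \|X\|\}$, so it is a compact Hausdorff space. It is also a semigroup under composition. For each fixed $\Gamma$, the map $\Psi \mapsto \Psi \circ \Gamma$ is continuous, directly from the definition of the topology.

\begin{lemma}[Ellis--Numakura]\label{ellis}
Every non-empty closed subsemigroup $\cl S$ of $UCP_{\cl M}$ contains an idempotent.
\end{lemma}
\begin{proof}
By compactness and Zorn's lemma, $\cl S$ contains a minimal non-empty closed subsemigroup $\cl S_0$. Fix $\Gamma \in \cl S_0$. The set $\cl S_0 \circ \Gamma$ is a non-empty compact subsemigroup of $\cl S_0$, so it equals $\cl S_0$. Therefore $\{\Psi \in \cl S_0: \Psi \circ \Gamma = \Gamma\}$ is non-empty. This set is a closed subsemigroup, so it too equals $\cl S_0$. In particular, $\Gamma \circ \Gamma = \Gamma$.
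\end{proof}

\begin{thm}[Paulsen]\label{main}
For $\cl M = L^{\infty}(\bb T) \subseteq B(L^2(\bb T))$, there is an idempotent $\Gamma \in UCP_{\cl M}$ whose range is not a C*-subalgebra of $B(L^2(\bb T))$.
\end{thm}
\begin{proof}
Let $e_n=z^n$, $n \in \bb Z$, and let $U \in \cl M$ be multiplication by $z$, so that $Ue_n=e_{n+1}$. Define $De_n=d_ne_n$, where
\[
d_0=0, \qquad d_n=(-1)^j \ \text{ if $n$ is an odd multiple of $2^j$},
\]
and set
\[
\cl S=\{\Psi \in UCP_{\cl M}: \Psi(D)=D,\ \Psi(D^2)=I\}.
\]
This set is closed, and it is a semigroup because its members are unital.

To see that $\cl S$ is non-empty, consider the maps
\[
\Psi_k(X)=\tfrac12\bigl(U^{-2^k}XU^{2^k}+U^{-2^{k+1}}XU^{2^{k+1}}\bigr), \qquad k \ge 1.
\]
They belong to $UCP_{\cl M}$, since $U$ is a unitary commuting with $\cl M$. Suppose that $|n|<2^k$. The two signs $d_{n+2^k}$ and $d_{n+2^{k+1}}$ are opposite if $n=0$. If $n \ne 0$ they both equal $d_n$, because adding $2^k$ or $2^{k+1}$ does not change the largest power of $2$ dividing $n$. In either case,
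\begin{align*}
\Psi_k(D)e_n &= \tfrac12(d_{n+2^k}+d_{n+2^{k+1}})e_n=De_n,\\
\Psi_k(D^2)e_n &= \tfrac12(d_{n+2^k}^2+d_{n+2^{k+1}}^2)e_n=e_n.
\end{align*}
As these operators are contractions, $\Psi_k(D) \to D$ and $\Psi_k(D^2) \to I$ strongly. Hence any cluster point of $(\Psi_k)$ in the compact space $UCP_{\cl M}$ lies in $\cl S$.

By Lemma~\ref{ellis}, $\cl S$ contains an idempotent $\Gamma$. The range of $\Gamma$ is its set of fixed points. It contains $D$, but it does not contain $D^2$, since $\Gamma(D^2)=I \ne D^2$.
\end{proof}

Since $D^2=DI^*D$, the range is not closed under the ternary product either, so $\Gamma$ contradicts Solel's conjecture. Note also that $P=I-D^2$ is the projection onto $\bb Ce_0$ and that $\Gamma(P)=0$. Thus $\Gamma$ annihilates the matrix units $U^iPU^{-j}$, and hence all compact operators.

We now recover \cite[Theorem~2.15]{Pa1}. Regard $\ell^{\infty}(\bb Z)$ as the algebra $\cl D$ of operators that are diagonal in the basis $(e_n)$, so that translation becomes conjugation by $U$. Let $E(X) \in \cl D$ denote the diagonal part of $X$.

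\begin{cor}\label{equiv}
The map $\Gamma$ above can be chosen to commute with $E$. Its restriction $\Phi$ to $\cl D$ is then a $\bb Z$-equivariant, unital, completely positive idempotent on $\ell^{\infty}(\bb Z)$, and the range of $\Phi$ is not an algebra.
\end{cor}
\begin{proof}
The members of $UCP_{\cl M}$ that commute with $E$ form a semigroup $\cl C$ containing every $\Psi_k$. It is closed, because $E$ is weak operator continuous on bounded sets. So $\cl S \cap \cl C$ is non-empty, and Lemma~\ref{ellis} gives an idempotent $\Gamma$ in it. Then $\Gamma(\cl D) \subseteq \cl D$, and $\Phi$ is equivariant by the bimodule property. Finally, $\Phi$ fixes $D$ but not $D^2$.
\end{proof}

Whenever $\Gamma \in UCP_{\cl M}$ commutes with $E$ and $\Phi=\Gamma|_{\cl D}$, we have
\begin{equation}\label{ext}
E(\Gamma(X)U^{-n})=\Phi(E(XU^{-n})), \qquad n \in \bb Z.
\end{equation}
That is, $\Gamma$ applies $\Phi$ to each diagonal of the matrix of $X$, and so it is the extension of $\Phi$ considered in \cite[Theorem~3.1]{Pa1}. In particular, the map of Corollary~\ref{equiv}, like Paulsen's, annihilates every operator all of whose diagonals lie in $c_0(\bb Z)$.

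\section{Other MASAs and Other Projections}

Recall that a MASA is {\em discrete} if its minimal projections sum to $I$. The proof of Theorem~\ref{main} only requires a unitary in $\cl M$ that shifts an orthonormal sequence. This gives the following characterization, in which $\cl H$ need not be separable.

\begin{thm}
Let $\cl M \subseteq B(\cl H)$ be a MASA. Then $UCP_{\cl M}$ contains an idempotent whose range is not a C*-subalgebra if and only if $\cl M$ is not discrete.
\end{thm}
\begin{proof}
If $\cl M$ is not discrete, choose a unit vector $\xi$ that is annihilated by all of its minimal projections. The projection $Q$ onto $\overline{\cl M\xi}$ lies in $\cl M'=\cl M$. The algebra $\cl MQ$, with the state given by $\xi$, can be identified with $L^{\infty}(\Omega,\mu)$ for a non-atomic probability space $(\Omega,\mu)$. Such a space carries a uniformly distributed measurable function $u: \Omega \to \bb T$. Then $U=u+(I-Q)$ is a unitary in $\cl M$, and the vectors $e_n=U^n\xi$ are orthonormal. Their closed span $\cl K$ reduces $U$. Set $De_n=d_ne_n$, and let $D$ be the identity on $\cl K^{\perp}$. Each $\Psi_k(D)$ and $\Psi_k(D^2)$ is the identity on $\cl K^{\perp}$, and the proof of Theorem~\ref{main} applies unchanged.

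The converse is known, and we recall a standard argument. If $\cl M$ is discrete, then it is the diagonal algebra of some orthonormal basis. Let $\Gamma \in UCP_{\cl M}$ be idempotent. For a minimal projection $p \in \cl M$ and any operator $Y$, we have $pYp \in \bb Cp$, so $p\Gamma(Y)p=\Gamma(pYp)=pYp$. Thus $\Gamma$ preserves diagonal entries. If $\Gamma(X)=X$, then $\Gamma(X^*X)-X^*X$ is positive by the Schwarz inequality and has zero diagonal, so it is $0$. By polarization, the range of $\Gamma$ is closed under products. Being self-adjoint and norm closed, it is a C*-subalgebra.
\end{proof}

We return to $\cl M=L^{\infty}(\bb T)$ and the notation of Section~2. Paulsen \cite[Problem~3.3]{Pa1} asks whether the range of an equivariant, unital, completely positive idempotent $\Phi$ on $\cl D$ can be a C*-subalgebra while the range of its extension \eqref{ext} is not. We show that this happens for all of the idempotent homomorphisms of \cite[Theorem~2.13]{Pa1}.

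An ultrafilter $\omega$ on $\bb Z$ is {\em idempotent} if
\begin{equation}\label{idem}
\lim_{m \to \omega}\lim_{n \to \omega} f(m+n)=\lim_{n \to \omega}f(n) \qquad \text{for all } f \in \ell^{\infty}(\bb Z).
\end{equation}
Free idempotent ultrafilters exist, by the argument of Lemma~\ref{ellis} applied to $\beta\bb Z \setminus \bb Z$; see \cite{HS}. For such an $\omega$, define $\psi_{\omega} \in UCP_{\cl M}$ by the weak operator limit
\[
\psi_{\omega}(X)=\lim_{m \to \omega}U^{-m}XU^m.
\]
These maps are studied in \cite{Pa2}. If $X$ has matrix $(x_{i,j})$, then $\psi_{\omega}(X)$ has matrix $(\lim_{m \to \omega}x_{i+m,j+m})$. Hence $\psi_{\omega}$ is idempotent by \eqref{idem}, commutes with $E$, and restricts to a *-homomorphism $\pi_{\omega}$ of $\cl D$. So the range of $\pi_{\omega}$ is a C*-subalgebra, and $\psi_{\omega}$ is the extension \eqref{ext} of $\pi_{\omega}$.

\begin{thm}
For every free idempotent ultrafilter $\omega$ on $\bb Z$, the range of $\psi_{\omega}$ is not a C*-subalgebra.
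\end{thm}
\begin{proof}
Let $\zeta$ be a primitive $2^k$-th root of unity. By \eqref{idem}, the unimodular number $c=\lim_{n \to \omega}\zeta^n$ satisfies $c^2=c$, so $c=1$. Since $\zeta^n$ takes finitely many values, it follows that $2^k\bb Z \in \omega$, for every $k$.

Define $Ve_0=0$, and $Ve_n=e_{n+2^{j+1}}$ when $n$ is an odd multiple of $2^j$. Adding $2^{j+1}$ permutes the odd multiples of $2^j$, so $V$ is a partial isometry with $V^*V=I-P$.

If $n$ is an odd multiple of $2^j$, then $U^{-m}VU^me_n=Ve_n$ for all $m \in 2^{j+1}\bb Z$, and so $\psi_{\omega}(V)e_n=Ve_n$. If $m$ is a non-zero multiple of $2^k$, then $U^{-m}VU^me_0=e_l$ for some $l>2^k$. These vectors therefore tend weakly to $0$ along $\omega$, and $\psi_{\omega}(V)e_0=0=Ve_0$. Thus $V$ is in the range of $\psi_{\omega}$. On the other hand, $\psi_{\omega}(P)=0$ because $\omega$ is free. Hence $\psi_{\omega}(V^*V)=I \ne V^*V$, and $V^*V$ is not in the range.
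\end{proof}

\end{document}
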